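# Translation actions up to orbit equivalence, beyond strong ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete stable orbit equivalence invariant for translation actions of countable dense subgroups on arbitrary connected Lie groups. We assume only that one of the two actions is strongly ergodic on the semisimple quotient. We also extend Ioana's rigidity theorem from simply connected groups to all second countable locally compact groups, and to a class of actions that are not strongly ergodic.

## 1. Introduction

A *pair* $(G,\Gamma)$ is a locally compact second countable (lcsc) group $G$ together with a countable dense subgroup $\Gamma$. The group $\Gamma$ acts on $G$ by left translation, preserving Haar measure. Ioana [I2] asked how much of the pair is remembered by this action up to stable orbit equivalence (SOE).

### Previous results

Ioana [I2, Theorem A] proved the following. Suppose that $G,H$ are simply connected and $\Gamma\curvearrowright G$ is strongly ergodic. Then $\Gamma\curvearrowright G$ and $\Lambda\curvearrowright H$ are SOE if and only if some topological isomorphism $G\to H$ maps $\Gamma$ onto $\Lambda$.

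His Theorem 4.1 covers connected groups with simply connected lcsc covers, and [I1] treats profinite and certain compact connected groups. Giritlioglu [Gi] extended the theorem to groups whose modular function has open simply connected kernel. Superrigidity is known for special $\Gamma$, such as projections of suitable lattices [I2, DV].

Strong ergodicity is known for dense subgroups with algebraic entries in simple Lie groups [BISG, Theorem A], following Bourgain–Gamburd and Benoist–de Saxcé. It is also known for such subgroups of compact semisimple groups [HS, Theorem 1.4], and [HS] mentions an extension to perfect groups without details. For Euclidean motion groups it follows from spectral gap of the rotation part [BI].

All these rigidity theorems concern strongly ergodic actions. This excludes every connected Lie group whose Lie algebra is not perfect, such as $U(n)$ or $GL_n^+(\mathbb R)$.

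### The classification

Replacing a connected Lie group by its universal cover, and $\Gamma$ by its preimage, does not change the SOE class. So let $G$ be a simply connected Lie group. We attach the following data to $(G,\Gamma)$.

* $N$ is the last term of the derived series of $G$.
* $\Gamma_1$ is the centralizer of $N$ in $\Gamma$. Its closure $D$ is normal in $G$.
* $\bar G=G/D$. This group acts on $N$ by conjugation.
* $\bar\Gamma=\Gamma/\Gamma_1$. Since $\Gamma\cap D=\Gamma_1$, this is a dense subgroup of $\bar G$, and it acts faithfully on $N$.

Call the pair *thick* if the identity component of $D$ is not contained in $N$. For a second pair $(H,\Lambda)$, denote the data by $N',\Lambda_1,D',\bar H,\bar\Lambda$. Our hypothesis is

> **(SG)** $\Gamma$ acts strongly ergodically on $G/\mathrm{Rad}(G)$, where $\mathrm{Rad}(G)$ is the connected solvable radical.

**Theorem 1.** Let $(G,\Gamma)$ and $(H,\Lambda)$ be pairs with $G,H$ simply connected Lie groups. Assume that $(G,\Gamma)$ satisfies (SG). The two translation actions are SOE if and only if both of the following hold.

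1. There are Lie group isomorphisms $\alpha:N\to N'$ and $\beta:\bar G\to\bar H$ with
$$\alpha(\Gamma\cap N)=\Lambda\cap N',\qquad \beta(\bar\Gamma)=\bar\Lambda,\qquad \alpha(g\cdot n)=\beta(g)\cdot\alpha(n)\quad(g\in\bar G,\ n\in N).$$
2. Either both pairs are thick or neither is.

For perfect $G$ this gives the conclusion of Ioana's theorem. For nontrivial solvable $G$ it says that all the actions are SOE, as follows from hyperfiniteness. Theorem 1 covers all intermediate cases. By [BISG, HS], it holds unconditionally whenever $G/\mathrm{Rad}(G)$ is simple or compact and the image of $\Gamma$ there has algebraic entries in the adjoint representation.

### Rigidity for arbitrary locally compact groups

A *local homomorphism* is a continuous map $\alpha$, defined on a neighbourhood $U$ of $e$, with $\alpha(gh)=\alpha(g)\alpha(h)$ whenever $g,h,gh\in U$. It is a *local isomorphism from $(G,\Gamma)$ to $(H,\Lambda)$* if it is a homeomorphism onto a neighbourhood of $e$ and $g\in\Gamma\Leftrightarrow\alpha(g)\in\Lambda$ for $g\in U$.

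A map $\theta$ is *affine on $E$* if there is a local homomorphism $\alpha$ with $\theta(x)\theta(y)^{-1}=\alpha(xy^{-1})$ for all $x,y\in E$.

**Theorem 2.** Let $(G,\Gamma)$ be a pair satisfying one of the following conditions.

* (i) $\Gamma\curvearrowright G$ is strongly ergodic.
* (ii) There is a closed normal subgroup $N$ such that $\Gamma\cap N$ is dense in $N$ and acts strongly ergodically on it, and the elements of $\Gamma$ that commute with some neighbourhood of $e$ in $N$ form a discrete subgroup of $G$.

Let $H$ be any lcsc group and $\Lambda<H$ any countable subgroup. The translation actions are SOE if and only if $(G,\Gamma)$ and $(H,\Lambda)$ are locally isomorphic. Moreover, up to a null set, every SOE is affine on each piece of a countable partition.

Case (i) removes every topological hypothesis from [I2, Theorem A], and it applies for example to products of real and $p$-adic groups. It contains that theorem, because local isomorphisms of simply connected groups extend globally. Case (ii) includes actions that are not strongly ergodic.

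The link between (SG) and these arguments is the following result, which assumes no algebraicity.

**Theorem 3.** Let $(G,\Gamma)$ be a pair with $G$ a connected Lie group. Then $\Gamma\curvearrowright G$ is strongly ergodic if and only if $\mathfrak g=[\mathfrak g,\mathfrak g]$ and (SG) holds. If $G$ is simply connected and (SG) holds, then $\Gamma\cap N$ is dense in $N$ and acts strongly ergodically on it.

**Example.** Let $\Gamma<U(n)$, $n\ge2$, be dense with algebraic entries. Its action is never strongly ergodic.

* If $\Gamma$ contains finitely many scalars, for instance if it is free, then the SOE class determines $(U(n),\Gamma)$ up to local isomorphism among all pairs.
* If $\Gamma$ contains infinitely many scalars, then the lifted pair is thick. Among such groups, a complete invariant is $\Gamma\cap SU(n)$ together with the image of $\Gamma$ in $PU(n)$, up to a simultaneous automorphism. The action is also SOE to that of $\Gamma\times\mathbb Q^k$ on $U(n)\times\mathbb R^k$ for every $k$. So discreteness cannot be dropped from Theorem 2(ii).

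We do not remove (SG). Whether it always holds is open even for $SU(2)$, where it is the spectral gap conjecture.

Comparing an orbit equivalence with its right translates is an idea of Ioana [I1, I2], building on Furman's use of right translates of cocycles. Fourier analysis along an abelian normal subgroup was used for Euclidean motions in [LV, BI]. The construction of orbit equivalences in Section 7 relies on [GS].

## 2. Conventions and quoted results

Sets and maps are Borel, $m$ denotes left Haar measure, and "small" means "in a suitable neighbourhood of $e$".

An SOE is a bijection $\theta:A\to A'$ between non-null sets that preserves null sets in both directions and satisfies $y\in\Gamma x\Leftrightarrow\theta(y)\in\Lambda\theta(x)$. After discarding null sets, this holds for all $x,y\in A$.

An action is strongly ergodic if, for a probability measure $\mu$ in the measure class, $\mu(\gamma A_k\triangle A_k)\to0$ for all $\gamma$ implies $\mu(A_k)(1-\mu(A_k))\to0$. This property is an SOE invariant and passes to quotient actions.

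We use the following standard facts freely.

* Translation is continuous for local convergence in measure. In particular, if $E$ is non-null, then $E\cap gE$ and $E\cap Eg$ are non-null for small $g$.
* Dense subgroups act ergodically. A dense subgroup of a connected group is generated by its intersection with any neighbourhood of $e$.
* In a simply connected Lie group, the connected subgroup corresponding to an ideal is closed and simply connected, with simply connected quotient.
* Actions of countable solvable groups are hyperfinite [CFW]. On non-atomic spaces they are not strongly ergodic.

We also need four quoted results.

**(Q1)** (See [I2, Lemma 2.3].) Let $\Gamma\curvearrowright(X,\mu)$ be strongly ergodic and $0<\varepsilon\le1/3$. There are a finite $F\subset\Gamma$ and $\eta>0$ with the following property. Any map $\rho$ into a standard Borel space with $\mu\{x:\rho(\gamma x)\ne\rho(x)\}<\eta$ for all $\gamma\in F$ is constant on a set of measure $>1-\varepsilon$.

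Indeed, if $\rho$ has no such level set, then some preimage under $\rho$ has measure in $[\varepsilon,1-\varepsilon]$. A sequence of counterexamples would thus contradict strong ergodicity.

**(Q2)** For a pair $(G,\Gamma)$, strong ergodicity is equivalent to local spectral gap [BISG, Theorem 7.1]. We use this in the following form. Write $\|f\|_C$ for the $L^2$-norm on $C$. Call $(f_k)$ *almost invariant* (a.i.) if
$$\sup_k\|f_k\|_C<\infty\quad\text{and}\quad\|f_k(\gamma\,\cdot)-f_k\|_C\to0$$
for all compact $C$ and all $\gamma\in\Gamma$. If the action is strongly ergodic, then every a.i. sequence is *asymptotically constant*: $f_k-c_k\to0$ in $L^2_{\rm loc}$ for some scalars $c_k$.

**(Q3)** If $(H,\Lambda)$ is a pair, $H$ is a connected Lie group, and $\Lambda\curvearrowright H$ is hyperfinite, then $H$ is solvable [Z].

For the last result, let $Q$ be a countable measured equivalence relation on $X$, and let $c:Q\to O$ be a cocycle into an lcsc group. The skew product on $X\times O$ identifies $(z,g)$ with $(z',c(z',z)g)$. The *Mackey action* is the action of $O$, by right multiplication, on its space of ergodic components.

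The cocycle is *recurrent* if, for every non-null $Y\subset X$ and every neighbourhood $U$ of $e$, a non-null set of $z\in Y$ have an equivalent point $z'\in Y\setminus\{z\}$ with $c(z',z)\in U$.

**(Q4)** (Golodets–Sinel'shchikov [GS]; see also [B].) Let $Q,Q'$ be ergodic hyperfinite relations preserving non-atomic $\sigma$-finite measures. Let $c,c'$ be recurrent cocycles into an lcsc group $O$ with isomorphic Mackey actions. Then they are stably weakly equivalent. That is, there are an SOE $\psi:Y\to Y'$ from $Q$ to $Q'$ and a map $b:Y\to O$ with
$$c'(\psi z_1,\psi z_2)=b(z_1)\,c(z_1,z_2)\,b(z_2)^{-1}\quad\text{a.e. on }Q|_Y.$$
The general theorem also involves the Radon–Nikodym cocycles, which are trivial here.

## 3. Affine pieces

**Lemma 4.** Let $E\subset G$ satisfy $0<m(E)<\infty$, and let $\theta:E\to H$. Suppose there are elements $\delta(t)\in H$ such that the sets
$$E(t)=\{x\in E:\ xt\in E,\ \theta(xt)=\theta(x)\delta(t)\}$$
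satisfy $m(E(t))\to m(E)$ as $t\to e$. Then $\theta$ is affine on a non-null subset of $E$.

*Proof.* For small $s,t$ the set $E(s)\cap E(t)s^{-1}\cap E(st)$ is nonempty, so $\delta(st)=\delta(s)\delta(t)$. Continuity of translation in measure gives $\delta(t)\to e$ as $t\to e$. Hence $\delta$ is a local homomorphism on $U^2$, for some symmetric open neighbourhood $U$ of $e$.

Choose $x_0$ with $E_0=E\cap x_0U$ non-null. Put $\varphi(x)=\theta(x)\delta(x_0^{-1}x)^{-1}$ on $E_0$. For every small $t$ we have $\varphi(xt)=\varphi(x)$ on the non-null set $E(t)\cap E_0\cap E_0t^{-1}$. By Fubini, some level set $\{\varphi=h\}$ is non-null. On this set $\theta$ is affine, with $\alpha(g)=h\,\delta(x_0^{-1}gx_0)\,h^{-1}$. ∎

**Lemma 5.** Let $(G,\Gamma)$ be a pair and $N$ a closed normal subgroup. Suppose that $\Sigma=\Gamma\cap N$ is dense in $N$ and acts strongly ergodically on it. Let $\theta:A\to A'$ be an SOE to $\Lambda\curvearrowright H$. Then there are a non-null $E\subset A$ and a local homomorphism $\alpha$ from $N$ to $H$ such that
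$$\theta(nx)=\alpha(n)\theta(x)\qquad\text{whenever } n\in N\text{ and }x,nx\in E. \tag{1}$$

*Proof.* Fix a probability measure $\mu$ in the Haar class of $N$. Call $f:N\to H$ a *morphism* if $w_f(\sigma,n)=f(\sigma n)f(n)^{-1}$ lies in $\Lambda$ for all $\sigma\in\Sigma$ and $n\in N$. Regard $w_f$ as a point of the Polish space $P=L^0(N,\mu;\Lambda)^\Sigma$, where $\Lambda$ is discrete.

If $w_f(\sigma,n)=w_{f'}(\sigma,n)$, then the pointwise product $f^{-1}f'$ takes the same value at $n$ and $\sigma n$. So (Q1) gives:

> $(\ast)$ If $w_{f'}$ is close enough to $w_f$, then $f'=fh$ on a set of measure $>1-\varepsilon$, for some constant $h\in H$.

Apply this to $f'=f(\cdot\,t)$ as $t\to e$ in $N$. By Lemma 4, every morphism is affine on a non-null subset of any given non-null set.

Extend $\theta$ to $G$ so that $\theta(\Gamma x)\subset\Lambda\theta(x)$ for all $x$. Choose a section $s:G/N\to G$, and put
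$$f_z(n)=\theta(ns(z)),\qquad A_z=\{n\in N:ns(z)\in A\}.$$
Each $f_z$ is a morphism. The map $z\mapsto(A_z,w_{f_z})$ is a Borel map into a separable metric space, the product of the measure algebra of $\mu$ with $P$. So we can choose $z_0$ such that $A_{z_0}$ is non-null and every neighbourhood of the image of $z_0$ has non-null preimage.

Choose a non-null $E_0\subset A_{z_0}$ on which $f_{z_0}$ is affine, with local homomorphism $\alpha$. Let $\varepsilon=\mu(E_0)/3$. For all $z$ in some non-null set $Y$ we have $\mu(A_z\triangle A_{z_0})<\varepsilon$ and, by $(\ast)$, $f_z=f_{z_0}h(z)$ outside a set of measure $<\varepsilon$. The map $h$ is Borel, since $h(z)$ is the unique value that $f_{z_0}^{-1}f_z$ takes with probability $>1/2$. The set
$$E=\{ns(z):\ z\in Y,\ n\in E_0\cap A_z,\ f_z(n)=f_{z_0}(n)h(z)\}$$
is non-null and satisfies (1). ∎

Property (1) persists when we *shrink* $E$, that is, replace it by a non-null subset. For $\gamma\in\Gamma$ and $\lambda\in\Lambda$, put
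$$E(\gamma,\lambda)=\{x\in E:\ \gamma x\in E,\ \theta(\gamma x)=\lambda\theta(x)\}.$$
Write $\gamma\sim\lambda$ if this set is non-null. In that case $\gamma\in EE^{-1}$ and $\lambda\in\theta(E)\theta(E)^{-1}$. By shrinking $E$, we can place these two sets inside any prescribed neighbourhoods of $e$.

**Lemma 6.** Let $\theta$ be an SOE satisfying (1) on a non-null set $E$.

* (a) Every small $\gamma\in\Gamma$ is related to some $\lambda$, and every small $\lambda\in\Lambda$ is related to some $\gamma$.
* (b) $\alpha$ is injective near $e$. For small $n\in N$ we have $n\in\Gamma\Leftrightarrow\alpha(n)\in\Lambda$.
* (c) If $\gamma\sim\lambda$, then $\lambda\alpha(n)\lambda^{-1}=\alpha(\gamma n\gamma^{-1})$ for small $n\in N$.

*Proof.* (a) The sets $E\cap\gamma^{-1}E$ and $\theta(E)\cap\lambda^{-1}\theta(E)$ are non-null for small $\gamma$ and $\lambda$, and both groups are countable.

(b) For small $n$ there is $x\in E$ with $nx\in E$. Now use (1) and the fact that $\theta$ is an SOE.

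(c) For small $n$, choose $x$ with $x,nx\in E(\gamma,\lambda)$. Then
$$\lambda\alpha(n)\theta(x)=\lambda\theta(nx)=\theta(\gamma nx)=\alpha(\gamma n\gamma^{-1})\theta(\gamma x)=\alpha(\gamma n\gamma^{-1})\lambda\theta(x).\qquad∎$$

## 4. Proof of Theorem 2

A local isomorphism preserves the Haar measure class near $e$, so it restricts to an SOE on a small open set.

Conversely, let $\theta$ be an SOE. We first show that it is affine on some non-null set. In case (i) this is Lemma 5 with $N=G$.

In case (ii), take $E$ and $\alpha$ from Lemma 5. Let $\Gamma_1$ be the discrete subgroup in (ii). Let $\Lambda_1$ be the group of $\lambda\in\Lambda$ that commute with $\alpha(n)$ for all small $n$. Shrink $E$ so that $m(E)<\infty$ and $EE^{-1}\cap\Gamma_1=\{e\}$.

If $\lambda\in\Lambda_1$ is small, pick $\gamma\sim\lambda$. Lemma 6(b,c) gives $\gamma\in\Gamma_1$. Hence $\gamma=e$, and so $\lambda=e$. Thus $\Lambda_1$ is discrete.

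Choose a symmetric neighbourhood $U$ of $e$ with $U^2\cap\Lambda_1=\{e\}$, and shrink $E$ so that $\theta(E)\theta(E)^{-1}\subset U$. If $\gamma\sim\lambda$ and $\gamma\sim\lambda'$, then Lemma 6(c) gives $\lambda^{-1}\lambda'\in\Lambda_1\cap U^2$, so $\lambda=\lambda'$. Remove from $E$ the countably many sets $E(\gamma,\lambda)$ that are null. Now, whenever $x,\gamma x\in E$, the element $\theta(\gamma x)\theta(x)^{-1}$ depends only on $\gamma$.

It follows that for each $t\in G$ the function $\theta(x)^{-1}\theta(xt)$ on $E\cap Et^{-1}$ takes equal values at $\Gamma$-equivalent points. By ergodicity it is a.e. constant. Lemma 4 now gives a non-null set on which $\theta$ is affine.

In both cases, (1) therefore holds with $N=G$, for some non-null $E$ and some $\alpha$. By Lemma 6(b), $\alpha$ is injective near $e$ and matches $\Gamma$ with $\Lambda$ there. Given a small neighbourhood $U_0$ of $e$ in $G$, shrink $E$ so that $EE^{-1}\subset U_0$. Then $\alpha(U_0)$ contains $\theta(E)\theta(E)^{-1}$, which is a neighbourhood of $e$. So $\alpha$ is open near $e$ and restricts to a local isomorphism.

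The argument applies to every restriction of $\theta$ to a non-null set. Exhaustion gives the countable partition. ∎

## 5. Proof of Theorem 3

Let $(G,\Gamma)$ be a pair and $V$ a closed abelian normal subgroup. For $\chi\in\widehat V$, a *$\chi$-eigenfunction* is a function on $G$ with $f(xv)=\chi(v)f(x)$ for all $x\in G$ and $v\in V$. Call a sequence $(\chi_k)$ *admissible* if there is an a.i. sequence $(u_k)$ of $\chi_k$-eigenfunctions with $|u_k|=1$. Subsequences of admissible sequences are admissible.

Note that right translation by a relatively compact sequence preserves almost invariance. So does taking products of uniformly bounded sequences.

**Proposition 7.** Suppose that $\Gamma$ acts strongly ergodically on $G/V$.

* (a) A convergent admissible sequence converges to $1$.
* (b) If every admissible sequence converges to $1$, then $\Gamma\curvearrowright G$ is strongly ergodic.

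*Proof.* Fix a section $s:G/V\to G$ that maps compact sets to relatively compact sets. In the coordinates $x=s(z)v$, Haar measure is $dz\,dv$. We begin with an observation.

> $(\ast\ast)$ Let $(f_k)$ be a.i., with $\sup_{v\in K}\|f_k(\cdot\,v)-f_k\|_C\to0$ for all compact $K\subset V$ and $C\subset G$. Then $(f_k)$ is asymptotically constant.

Indeed, let $\bar f_k(z)$ be the average of $f_k(s(z)v)$ over $v$ in a fixed compact neighbourhood of $e$ in $V$. By Cauchy–Schwarz, $f_k-\bar f_k\to0$ in $L^2_{\rm loc}(G)$. So $(\bar f_k)$ is a.i. on $G/V$, and (Q2) applies.

Fix a compact neighbourhood $C_0$ of $e$ in $G$.

(a) Suppose $\chi_k\to\chi\ne1$. Every weak\* cluster point of $(u_k)$ is $\Gamma$-invariant, hence constant. It also transforms by $\chi$, so it is zero. Thus $u_k\to0$ weak\*, and we can choose $l_k\ge k$ with $\int_{C_0}u_k\overline{u_{l_k}}\to0$. But $u_k\overline{u_{l_k}}$ has modulus one and is asymptotically constant by $(\ast\ast)$. This is a contradiction.

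(b) Let $(f_k)$ be a.i. with $|f_k|\le1$. Let $K\subset V$ be compact and $v_k\in K$. Put $h_k=|f_k(\cdot\,v_k)-f_k|^2$. By $(\ast\ast)$, it suffices to show that $h_k\to0$ in $L^1_{\rm loc}$. The weak\* cluster points of $(h_k)$ are $\Gamma$-invariant. So we may assume that $h_k$ converges weak\* to a constant $c\ge0$, and we must prove $c=0$.

Fix $\varepsilon>0$ and let $\Omega=\{\chi:\sup_K|\chi-1|<\varepsilon\}$. We claim that there are a finite $F\subset\Gamma$, a compact $C\supset C_0$ and $\kappa>0$ such that
$$\|f\|_{C_0}^2\le\kappa\sum_{\gamma\in F}\|f(\gamma\,\cdot)-f\|_C^2 \tag{2}$$
for every locally square integrable $\chi$-eigenfunction $f$ with $\chi\notin\Omega$.

Suppose not. Then there are $\chi_j\notin\Omega$ and $\chi_j$-eigenfunctions $p_j$ with $\|p_j\|_{C_0}=1$ and $p_j(\gamma\,\cdot)-p_j\to0$ in $L^2_{\rm loc}$ for all $\gamma$. Every compact set is covered by finitely many $\Gamma$-translates of $C_0$, so $(p_j)$ is a.i. By $(\ast\ast)$, $|p_j|$ converges in $L^2_{\rm loc}$ to a constant $r>0$.

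Put $u_j=p_j/|p_j|$, and set $u_j(s(z)v)=\chi_j(v)$ on the cosets where $p_j$ vanishes. Then $p_j-ru_j\to0$, so $(\chi_j)$ is admissible. It does not converge to $1$, which contradicts the hypothesis. This proves (2).

For a compact non-null $\Phi\subset V$, define
$$\psi(s(z)v)=1_\Phi(v),\qquad [g]_C^2=\frac1{|\Phi|}\int_C\int_V|g(xv)|^2\,dv\,dx.$$
Given $\eta>0$, take $\Phi$ to be a sufficiently invariant Følner set of $V$. The $V$-coordinate is bounded on compact subsets of $G$, so we can arrange
$$[\psi(\gamma\,\cdot)-\psi]_C\le\eta\quad(\gamma\in F),\qquad [\psi(\cdot\,v)-\psi]_{C_0}\le\eta\quad(v\in K).$$

Put $g_k=\psi f_k$. Almost invariance of $(f_k)$ and the convergence $h_k\to c$ give
$$\limsup_k\,[g_k(\gamma\,\cdot)-g_k]_C\le\eta\quad(\gamma\in F),\qquad \liminf_k\,[g_k(\cdot\,v_k)-g_k]_{C_0}\ge\sqrt{c\,m(C_0)}-\eta. \tag{3}$$

The function $g_k^\chi(x)=\int_Vg_k(xv)\overline{\chi(v)}\,dv$ is a $\chi$-eigenfunction, and this transform commutes with left translations. Apply Plancherel's theorem, split $\widehat V$ into $\Omega$ and its complement, and use (2) on the complement:
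$$\begin{aligned}
[g_k(\cdot\,v_k)-g_k]_{C_0}^2&=\frac1{|\Phi|}\int_{\widehat V}|\chi(v_k)-1|^2\,\|g_k^\chi\|_{C_0}^2\,d\chi\\
&\le\varepsilon^2m(C_0)+4\kappa\sum_{\gamma\in F}[g_k(\gamma\,\cdot)-g_k]_C^2 .
\end{aligned}$$
Combining this with (3) and letting $\eta\to0$ gives $c\le\varepsilon^2$. Hence $c=0$. ∎

**Corollary 8.** Let $(S,\Gamma)$ be a pair whose action is strongly ergodic. If $[\Gamma,\Gamma]$ is dense in $S$, then it acts strongly ergodically on $S$.

*Proof.* Let $V=\Gamma/[\Gamma,\Gamma]$, with the discrete topology. The diagonal copy of $\Gamma$ is dense in $S\times V$. Since $\widehat V$ is compact, Proposition 7(a) shows that every admissible sequence converges to $1$. By part (b), $\Gamma\curvearrowright S\times V$ is strongly ergodic. The restriction of its orbit relation to $S\times\{e\}$ is the orbit relation of $[\Gamma,\Gamma]$. ∎

*Proof of Theorem 3.* We may pass to the universal cover. Strong ergodicity implies (SG), because it passes to quotients. If $\mathfrak g$ is not perfect, then $G$ maps onto $\mathbb R$, and the action there is not strongly ergodic. This proves necessity.

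Conversely, assume that $\mathfrak g$ is perfect and (SG) holds. We induct on $\dim\mathrm{Rad}(G)$, the case of dimension zero being (SG) itself.

A minimal nonzero ideal of $\mathfrak g$ inside the radical is abelian. It corresponds to a closed normal subgroup $V\cong\mathbb R^d$, which is an irreducible $G$-module. By induction, the action on $G/V$ is strongly ergodic.

Write characters as $e^{i\xi}$ with $\xi\in V^*$. By Proposition 7, it suffices to rule out an admissible sequence with $|\xi_k|\to\infty$. Suppose there is one, with eigenfunctions $u_k$. Let $C$ be a compact connected neighbourhood of $e$ in $G$.

*Case 1: $V$ is not central.* Then $V^*$ has no nonzero fixed vector, so $\xi\mapsto\max_{g\in C}|\xi\circ\mathrm{Ad}(g^{-1})-\xi|$ is a norm. For large $k$, the intermediate value theorem gives $g_k\in C$ such that
$$\xi_k'=\xi_k\circ\mathrm{Ad}(g_k^{-1})-\xi_k$$
has length exactly one. The functions $u_k(\cdot\,g_k)\overline{u_k}$ show that $(\xi'_k)$ is admissible. A convergent subsequence contradicts Proposition 7(a).

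*Case 2: $V$ is central.* For any relatively compact sequence $(g_k)$, the functions $u_k(\cdot\,g_k)\overline{u_k}$ are $V$-invariant and a.i. By $(\ast\ast)$, $u_k(\cdot\,g_k)-c_ku_k\to0$ for some scalars $c_k$ of modulus one. Scalars commute. Hence $u_k(\cdot\,t_k)-u_k\to0$ whenever $t_k$ is a product of a fixed number of commutators of elements of $C$.

Since $\mathfrak g$ is perfect, there are $a_1,\dots,a_r\in C$ with $\sum_i(\mathrm{Ad}(a_i)-1)\mathfrak g=\mathfrak g$. The map $(y_i)\mapsto\prod_i[a_i,y_i]$ is then a submersion at $(e,\dots,e)$. So every small element of $G$ is a product of $r$ such commutators.

As $|\xi_k|\to\infty$, we can choose $t_k\to e$ in $V$ with $\xi_k(t_k)=\pi$. Then $u_k(\cdot\,t_k)=-u_k$, a contradiction. This proves the first assertion.

For the second, write $N=G^{(j)}$ and $S=G/\mathrm{Rad}(G)$. By induction on $i$, the derived subgroup $\Gamma^{(i)}$ is dense in $G^{(i)}$, and so has dense image in $S$. By Corollary 8 and induction, $\Gamma^{(j)}$ acts strongly ergodically on $S$.

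The group $N$ is perfect and $N/\mathrm{Rad}(N)=S$. By the first assertion, $\Gamma^{(j)}$ acts strongly ergodically on $N$. So does the larger group $\Gamma\cap N$. ∎

## 6. Theorem 1: the data are invariants

Let $\theta$ be an SOE, and put $\Sigma=\Gamma\cap N$. By Theorem 3, Lemmas 5 and 6 apply. As $N$ is simply connected, the germ of $\alpha$ extends to a homomorphism $\alpha:N\to H$. After shrinking $E$, (1) holds for this extension. Put $M=\alpha(N)$.

**Step 1: $M$ is normal.** By Lemma 6(b), $d\alpha$ is injective. Since $N$ is connected, Lemma 6(c) becomes
$$\gamma\sim\lambda\ \Longrightarrow\ \lambda\alpha(n)\lambda^{-1}=\alpha(\gamma n\gamma^{-1})\quad\text{for all }n\in N. \tag{4}$$
By Lemma 6(a), the small elements of $\Lambda$ normalize the Lie algebra of $M$. They generate a dense subgroup of $H$, so this Lie algebra is an ideal. Hence $M$ is closed, normal and simply connected, and $\alpha:N\to M$ is an isomorphism.

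By Lemma 6(b), the groups $\Sigma$ and $\alpha^{-1}(\Lambda)$ have the same small elements. Both are therefore dense in $N$ and generated by those elements. So $\alpha(\Sigma)=\Lambda\cap M$.

**Step 2: $M=N'$.** Remove from $E$ the $N$-cosets that it meets in a null set, and let $Y\subset G/N$ be the image of what remains. By (1), the formula $\bar\theta(Nx)=M\theta(x)$, for $x\in E$, defines a Borel map $Y\to H/M$.

Again by (1), $\theta$ sends each nonempty fibre of $E$ onto a non-null subset of an $M$-coset. These images are disjoint, so $\bar\theta$ is countable-to-one. By the Lusin–Novikov theorem we may shrink $Y$, and $E$ with it, so that $\bar\theta$ is injective. By Fubini, $\bar\theta$ preserves null sets in both directions.

The group $\Sigma$ acts ergodically on every $N$-coset. So two points of $Y$ are $\Gamma$-equivalent exactly when there are $\Gamma$-equivalent points of $E$ above them. The same holds for $\Lambda$, $M$ and $\theta(E)$. Hence $\bar\theta$ is an SOE between the translation actions on $G/N$ and $H/M$.

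The first action is hyperfinite, because $G/N$ is solvable. By (Q3), $H/M$ is solvable, so $N'\subset M$. Since $M$ is perfect, $M=N'$. The injectivity of $\bar\theta$ also gives
$$\gamma\sim\lambda\ \Longrightarrow\ (\gamma\in N\Leftrightarrow\lambda\in N'). \tag{5}$$

**Step 3: construction of $\beta$.** Regard $\bar\Gamma$ and $\bar\Lambda$ as groups of automorphisms of $N$ and $N'$. Small elements generate $\Gamma$ and $\Lambda$, so Lemma 6(a) and (4) give $\alpha\bar\Gamma\alpha^{-1}=\bar\Lambda$. This yields a homomorphism $\Gamma\to\bar\Lambda\subset\bar H$, which sends $\gamma$ to $\lambda D'$ whenever $\gamma\sim\lambda$.

This homomorphism does not depend on $E$. We can shrink $E$ so that $\theta(E)\theta(E)^{-1}$ lies in any given neighbourhood of $e$. Lemma 6(a) then shows that the homomorphism is continuous for the topology induced by $G$. It therefore extends continuously to $G$. The extension is trivial on $D$, so it gives $\beta:\bar G\to\bar H$.

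Shrinking $EE^{-1}$ instead gives a continuous homomorphism in the opposite direction. The two are mutually inverse on dense subgroups, so $\beta$ is an isomorphism. The identity $\alpha(g\cdot n)=\beta(g)\cdot\alpha(n)$ holds for $g\in\bar\Gamma$, and hence for all $g$ by continuity.

**Step 4: thickness.** Since $\Gamma_1$ is dense in the Lie group $D$, the pair is not thick exactly when $\Gamma_1\cap U\subset N$ for some neighbourhood $U$ of $e$.

Suppose this holds, and shrink $E$ so that $EE^{-1}\subset U$. For small $\lambda\in\Lambda_1$, choose $\gamma\sim\lambda$. By (4), $\gamma\in\Gamma_1\cap U\subset N$. By (5), $\lambda\in N'$. So $(H,\Lambda)$ is not thick. The converse follows in the same way by shrinking $\theta(E)\theta(E)^{-1}$. ∎

## 7. Theorem 1: the data are complete

Assume conditions 1 and 2 of Theorem 1. Use $\alpha$ and $\beta$ to identify
$$N=N',\qquad\bar G=\bar H,\qquad\bar\Gamma=\bar\Lambda,\qquad\Sigma=\Gamma\cap N=\Lambda\cap N.$$
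A bar over an element denotes its image in $\bar G$.

The two maps $N\to\bar G$, through $G$ and through $H$, coincide. Indeed, both send $\sigma\in\Sigma$ to the unique element of $\bar\Gamma$ that acts as conjugation by $\sigma$, and $\Sigma$ is dense in $N$.

Let $W_0=\Sigma\cap Z(N)=\Gamma_1\cap N=\Lambda_1\cap N$, and let $W$ be its closure. The group $W$ is central in $N$ and normal in both $G$ and $H$.

### Step 1: both actions are extensions with the same structure group

Let $L$ be the group of transformations of $N$ of the form
$$[a,k]:n\mapsto a(n)k\qquad(a\in\bar\Gamma,\ k\in N).$$
Its multiplication is $[a,k][a',k']=[aa',a(k')k]$. Giving $\bar\Gamma$ the discrete topology makes $L$ an lcsc group.

The left translations $[\bar\sigma,\sigma]$, for $\sigma\in\Sigma$, form a normal subgroup $\Delta$ of $L$. The left translations by elements of $\Sigma W$ form a normal subgroup $\Delta_1$. This subgroup is closed, since it meets the open subgroup $\{[e,k]:k\in N\}$ in a copy of $W$. Put $O=L/\Delta_1$, and note that $\Delta_1/\Delta=W/W_0$.

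Let $X=G/N$, and choose a section $s:X\to G$. Identify $(z,n)\in X\times N$ with $ns(z)\in G$. The action of $\Gamma$ becomes
$$\gamma(z,n)=(\gamma z,\ c(\gamma,z)n),\qquad c(\gamma,z)=[\bar\gamma,\ \gamma s(z)s(\gamma z)^{-1}]\in L.$$

Let $Q$ be the orbit relation of the free action of $\Gamma/\Sigma$ on $X$. It is ergodic, hyperfinite and measure preserving. Since $c(\sigma,z)=[\bar\sigma,\sigma]$ for $\sigma\in\Sigma$, the cocycle $c$ induces cocycles
$$c:Q\to L/\Delta,\qquad\hat c:Q\to O.$$
Here $L/\Delta$ is regarded as an abstract group. The orbit relation of $\Gamma$ on $G$ is
$$(z_1,n_1)\approx(z_2,n_2)\iff(z_1,z_2)\in Q\ \text{ and }\ n_1\in c(z_1,z_2)\,n_2. \tag{6}$$

Define $X',s',Q',c',\hat c'$ in the same way for $(H,\Lambda)$. The groups $L,\Delta,O$ are the same for both pairs.

### Step 2: $\hat c$ and $\hat c'$ are stably weakly equivalent

*Suppose that neither pair is thick.* The small elements of $\Gamma_1$ then lie in $W_0$. So $W$ is open in $D$, and $D=\Gamma_1W$. Hence $G/W\to\bar G$ is a covering, and the preimage of $\bar\Gamma$ is $\Gamma W/W$. The same holds for $H$.

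Since $N$, $G$ and $H$ are simply connected, the inclusions of $N/W$ in $G/W$ and in $H/W$ induce isomorphisms of fundamental groups. So both coverings of $\bar G$ correspond to the image of $\pi_1(N/W)$. There is therefore a Lie group isomorphism $\Psi:G/W\to H/W$ over $\bar G$. It maps $\Gamma W/W$ onto $\Lambda W/W$, and by uniqueness of lifts it is the identity on $N/W$.

Thus $\Psi$ induces an isomorphism $\psi:X\to X'$ that carries $Q$ to $Q'$. Choose $s'$ so that $s'(\psi z)W=\Psi(s(z)W)$. The formula for $c$ then gives $\hat c'(\psi z_1,\psi z_2)=\hat c(z_1,z_2)$.

*Suppose that both pairs are thick.* Then $X$ and $X'$ have positive dimension. We check the remaining hypotheses of (Q4).

Choose $\gamma_j\in\Gamma_1\setminus N$ with $\gamma_j\to e$. These elements have no fixed points on $X$, and
$$c(\gamma_j,z)=[e,\ \gamma_js(z)s(\gamma_jz)^{-1}]\longrightarrow e$$
locally in measure. Also $m(Y\cap\gamma_j^{-1}Y)\to m(Y)$ for every $Y\subset X$ of finite measure. Hence $\hat c$ is recurrent. Likewise $\hat c'$ is recurrent.

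To compute the Mackey action, consider the action $\gamma(z,l)=(\gamma z,c(\gamma,z)l)$ on $X\times L$. Its invariant bounded functions are $\Delta$-invariant. They are therefore $\Delta_1$-invariant, as $\Delta$ is dense in $\Delta_1$. So they are exactly the invariant functions of the skew product of $\hat c$.

Identify $X\times L$ with $G\times\bar\Gamma$ by $(z,[a,k])\mapsto(ks(z),a)$. The $\Gamma$-action and the right $L$-action become
$$\gamma(x,a)=(\gamma x,\bar\gamma a),\qquad(x,a)[a',k']=(a(k')x,\ aa').$$
An invariant function is determined by its restriction to $a=e$. That restriction is $\Gamma_1$-invariant, and hence $D$-invariant. So the space of ergodic components is $\bar G$, through the map $(x,a)\mapsto a^{-1}\bar x$. The induced right action is
$$g\cdot[a',k']=a'^{-1}\,\overline{k'}\,g\qquad(g\in\bar G).$$
The same formula holds for $(H,\Lambda)$. The Mackey actions are therefore isomorphic, and (Q4) applies.

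### Step 3: lifting the equivalence from $O$ to $L/\Delta$

Step 2 gives an SOE $\psi:Y\to Y'$ and a map $b:Y\to O$ as in (Q4). Lift $b$ to a Borel map into $L$, and change coordinates on $Y'\times N$ by $(\psi z,n)\mapsto(z,b(z)^{-1}n)$.

After discarding null sets, we may now regard $c$ and $c'$ as cocycles on the same hyperfinite relation $Q|_Y$ that agree modulo $\Delta_1$. We remove their difference by a standard approximation along finite subrelations.

Write $W$ additively and give it a complete invariant metric. Conjugation by $c(z_1,z_2)$ defines an automorphism $a(z_1,z_2)$ of $W$ that preserves $W_0$. This is well defined because $\Delta$ centralizes $W$. Write $c'=uc$, where $u:Q|_Y\to W/W_0$. Then
$$u(z_1,z_3)=u(z_1,z_2)+a(z_1,z_2)u(z_2,z_3). \tag{7}$$
Since $\Gamma$ and $\Lambda$ are countable, $u$ has a Borel lift to $W$.

For $v:Y\to W$, put $\partial v(z_1,z_2)=v(z_1)-a(z_1,z_2)v(z_2)$. We construct $v$ with $\partial v\equiv u\pmod{W_0}$.

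Write $Q|_Y$ as an increasing union of finite Borel subrelations $Q_j$, with $Q_0$ trivial. Start with $v_0=0$. Suppose that $u_j=u-\partial v_j$, taken modulo $W_0$, vanishes on $Q_j$. Note that $u_j$ also satisfies (7).

In each $Q_{j+1}$-class choose a base point $o$. In each of its $Q_j$-subclasses choose a base point $r$ and a representative $y_r\in W$ of $u_j(r,o)$. Define
$$d_j(z)=a(z,r)\,y_r\qquad\text{for $z$ in the $Q_j$-class of $r$.}$$
The classes are finite and $W_0$ is dense in $W$. So we can choose $y_r$ such that every $d_j(z)$ lies within $2^{-j}$ of $0$. These choices can be made Borel, because $W_0$ is countable.

By (7), $d_j(z)\equiv u_j(z,o)$, and hence $\partial d_j\equiv u_j$ on $Q_{j+1}$. So $v_{j+1}=v_j+d_j$ continues the induction.

The maps $v_j$ converge uniformly to a map $v$. On $Q_j$ we have $\partial d_i=0$ exactly in $W$, for every $i\ge j$. Hence $\partial v=\partial v_j\equiv u$ on $Q_j$ for every $j$. This means that
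$$c'(z_1,z_2)=v(z_1)\,c(z_1,z_2)\,v(z_2)^{-1}\quad\text{in }L/\Delta.$$

By (6), the measure preserving map $(z,n)\mapsto(z,v(z)n)$ carries one orbit relation on $Y\times N$ onto the other. Thus $\Gamma\curvearrowright G$ and $\Lambda\curvearrowright H$ are SOE. This completes the proof of Theorem 1. ∎
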